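\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Erd\H{o}s--Tur\'an Conjecture inside Almost Every Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymptotic basis is a set of positive integers such that every large integer is a sum of two of its elements. Erd\H{o}s and Tur\'an conjectured that the number of such representations cannot be bounded. We prove their conjecture for all bases that avoid a certain set of density zero. We also show that if every integer is deleted independently with a fixed positive probability, however small, then almost surely the conjecture holds for all bases made of surviving integers. The unrestricted conjecture remains open.
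\end{abstract}

\section{Introduction}
Write $\N$ for the set of positive integers and $[n]=\{1,\dots,n\}$. For $A\subseteq\N$, let $r_A(s)$ be the number of ordered pairs $(x,y)\in A^2$ with $x+y=s$. We call $A$ an \emph{asymptotic basis} if $r_A(s)>0$ for all large $s$, and \emph{$k$-bounded} if $r_A(s)<2k$ for all $s$. The following conjecture goes back to Erd\H{o}s and Tur\'an~\cite{ET}.

\begin{conj}\label{conj:ET}
If $A$ is an asymptotic basis, then $r_A$ is unbounded.
\end{conj}

Erd\H{o}s~\cite{Erdos} found a basis with $r_A(s)=\Theta(\log s)$. Borwein, Choi and Chu~\cite{BCC} showed that a set representing every nonnegative integer represents some integer in at least $8$ ways, and Ne\v{s}et\v{r}il and Serra~\cite{NS} verified the conjecture for a class of bases with a digit structure. A major difficulty is that there is no obstruction at a single scale: for arbitrarily large $n$, Ruzsa~\cite{Ruzsa} constructed a $k$-bounded subset of $[n]$, with $k$ an absolute constant, whose sumset contains an interval of length $\Omega(n)$.

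We do not settle Conjecture~\ref{conj:ET} in full. We prove that it becomes true once a small set of integers is forbidden, with no assumption on the structure of the basis. A \emph{$\rho$-random subset} of a set contains each element independently with probability $\rho$.

\begin{thm}\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] Let $0<\rho<1$ and let $R$ be a $\rho$-random subset of $\N$. With probability one, every asymptotic basis $A\subseteq R$ has unbounded $r_A$. Moreover, for every $A\subseteq R$ with bounded $r_A$ there is $\delta>0$ such that $A+A$ misses at least $\delta n$ integers of $(n/2,n]$ for all large $n$.
\item[(b)] There is a set $Z\subseteq\N$ of density zero such that every asymptotic basis $A$ disjoint from $Z$ has unbounded $r_A$.
\end{itemize}
\end{thm}

Both parts come from a finite statement, which says that no construction like Ruzsa's survives random deletion.

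\begin{thm}\label{thm:finite}
For every integer $k\ge2$ and all $\rho,\alpha\in(0,1)$ there is $\delta>0$ such that the following holds for large $n$. Let $I\subseteq[2n]$ with $|I|\ge\alpha n$, and let $R$ be a $\rho$-random subset of $[n]$. Then, with probability at least $1-\exp(-n^{1/3})$, every $k$-bounded $S\subseteq R$ satisfies
$$|I\setminus(S+S)|\ge\delta n.$$
\end{thm}

The closest earlier work on random sets that we know of is by Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS}. It concerns the size of Sidon subsets rather than the sums they cover.

\section{Preliminary}
We rely on the method of hypergraph containers, due to Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The version we need was proved by Campos and Samotij~\cite{CS}. For a hypergraph $H$, let $e(H)$ be its number of edges, let $H[C]$ be the subhypergraph induced on $C$, and let $\Delta_\ell(H)$ be the largest number of edges through a set of $\ell$ vertices. Logarithms are natural.

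\begin{thm}[\cite{CS}; see Theorem 2.1 in~\cite{Yang} for this form]\label{thm:HCL}
Let $H$ be an $r$-uniform hypergraph on a finite set $V$, where $r\ge2$, and let $0<p\le1/(8r^2)$. There is a family $\C$ of subsets of $V$ such that
\begin{itemize}
\item[(a)] every independent set of $H$ lies in a member of $\C$;
\item[(b)] $|\C|\le\exp\big(8r^2p|V|\log(e/p)\big)$;
\item[(c)] for every $C\in\C$ and every subhypergraph $H'\subseteq H[C]$,
\begin{equation}\label{eq:HCL}
e(H')\le|C|\max_{2\le\ell\le r}p^{1-\ell}\Delta_\ell(H').
\end{equation}
\end{itemize}
\end{thm}

Our concentration estimate comes from the bounded differences inequality.

\begin{thm}[McDiarmid~\cite{McD}]\label{thm:McD}
Let $Y$ be a function of finitely many independent random variables, such that changing the variable with index $x$ changes $Y$ by at most $b_x$. Then for every $a>0$,
$$\Pr[Y\le\mathbb{E}Y-a]\le\exp\Big(-\frac{2a^2}{\sum_xb_x^2}\Big).$$
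\end{thm}

\section{Proof of the main result}
Until the proof of Theorem~\ref{thm:finite} is complete, $k$, $\rho$ and $\alpha$ are fixed, and $n$ is large in terms of all constants. A \emph{couple} with sum $s$ is a set $\{x,y\}$ with $x\ne y$ and $x+y=s$. Distinct couples with the same sum are disjoint. Let $\HH$ be the $2k$-uniform hypergraph on $[n]$ whose edges are the unions of $k$ couples with a common sum. An edge determines this sum and hence its couples. Every $k$-bounded $S\subseteq[n]$ is independent in $\HH$, and counting ordered pairs gives $|S|\le2\sqrt{kn}$.

The proof has three steps. First we cover the $k$-bounded sets by few containers of size $O(\sqrt n)$. A container may represent a typical sum in many ways, but these representations fall into fewer than $k$ clusters. Next we show that a $k$-bounded set obtains few of its sums from very large clusters, since otherwise it would contain a large Hilbert cube. Finally, $R$ destroys all small clusters of a positive proportion of the sums. If these sums are to be covered, they must also have a cluster of intermediate size. Repeating this $k$ times produces a sum with $k$ clusters, which is a contradiction.

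Several ingredients are borrowed. Nie~\cite{Nie} combined containers for sets of bounded multiplicity with a union bound against a covering property, for transversals in a random subset of a projective plane. We use this scheme, together with the equal-size grouping and the container tree from that paper. Setting aside the configurations that involve a popular difference is the deferral technique that Yang~\cite{Yang} used to count Sidon sets. The cube in Lemma~\ref{lem:local} is built as in Szemer\'edi's cube lemma~\cite{Sz}.

\subsection{Containers for $k$-bounded sets}
For $C\subseteq[n]$, let $N_C(s)$ be the number of couples in $C$ with sum $s$, and put $G_\lambda(C)=\sum_s\lfloor N_C(s)/\lambda\rfloor$. Call $C$ \emph{$p$-sparse} if \eqref{eq:HCL} holds, with $r=2k$, for every $H'\subseteq\HH[C]$.

\begin{lem}\label{lem:heavy}
If $C$ is $p$-sparse and $\lambda\ge\max\{k,1/p\}$ is an integer, then
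$$G_\lambda(C)\le k^k\Big(\frac{|C|^2}{p\lambda^2}+\frac{2k^2|C|}{p\lambda}+\frac{2k^2|C|}{p^{2k-1}\lambda^k}\Big).$$
\end{lem}

\begin{proof}
For each $s$, form $\lfloor N_C(s)/\lambda\rfloor$ disjoint groups, each consisting of $\lambda$ couples in $C$ with sum $s$. Let the edges of $H'$ be the unions of $k$ couples from one group. Then $e(H')=G_\lambda(C)\binom\lambda k\ge G_\lambda(C)(\lambda/k)^k$.

Fix a set $X$ of $\ell$ vertices, where $2\le\ell\le2k$. If $X$ meets $j$ couples with sum $s$, then at most $\lambda^{k-j}$ edges of $H'$ with sum $s$ contain $X$. For at most $\binom\ell2\le2k^2$ values of $s$ the set $X$ contains a couple with sum $s$, and for these $j\ge\ell/2$. For the other values $j=\ell$, and at most $|C|$ of them can occur, since $s\in x+C$ for a fixed $x\in X$. Hence
$$\Delta_\ell(H')\le|C|\lambda^{k-\ell}+2k^2\lambda^{k-\ell/2}.$$
As $p\lambda\ge1$, we have $p^{1-\ell}\lambda^{-\ell}\le1/(p\lambda^2)$. Also
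$$p^{1-\ell}\lambda^{-\ell/2}=p(p^2\lambda)^{-\ell/2}\le\frac1{p\lambda}+\frac1{p^{2k-1}\lambda^k}.$$
Substituting these bounds into \eqref{eq:HCL} proves the lemma.
\end{proof}

\begin{lem}[Container lemma for $k$-bounded sets]\label{lem:containers}
There are constants $K_0\ge k$ and $c_0$, depending only on $k$, with the following property. For every integer $K\ge K_0$ and all large $n$, there is a family $\C(n,K)$ of subsets of $[n]$ such that
\begin{itemize}
\item[(a)] every $k$-bounded subset of $[n]$ lies in a member of $\C(n,K)$;
\item[(b)] $|\C(n,K)|\le\exp\big(c_0\sqrt n\,(\log K)/K\big)$;
\item[(c)] every $C\in\C(n,K)$ is $K^{-2}$-sparse and satisfies $|C|\le K\sqrt n$.
\end{itemize}
\end{lem}

\begin{proof}
Put $B=k^k(2500+100k^2)$. We grow a tree of subsets from the root $[n]$. Suppose that a node $V$ has size $m>K\sqrt n$, and set
$$f=\max\{Bn/m,\ n^{1/2-1/(4k)}\},\qquad p=f/m.$$
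If $K_0$ is large, then $p\le1/(32k^2)$. The children of $V$ are the containers that Theorem~\ref{thm:HCL} provides for $\HH[V]$ and $p$.

We claim that each child $C$ has at most $m/2$ elements. Suppose not, and let $\lambda=\lfloor m^2/(40n)\rfloor$. For large $K_0$ we have $\lambda\ge k$ and $\lambda\ge m^2/(50n)$, so $p\lambda\ge B/50\ge1$. The set $C$ contains at least $m^2/10$ couples, whose sums lie in $[2n]$. Thus $G_\lambda(C)\ge m^2/(10\lambda)-2n\ge2n$. On the other hand, $|C|\le m\le n$ and $f^{2k-1}\ge n^{k-1+1/(4k)}$, so Lemma~\ref{lem:heavy} gives
$$G_\lambda(C)\le k^k\Big(\frac{2500n}B+\frac{100k^2n}B+\frac{2k^2(50n)^k}{f^{2k-1}}\Big)\le n+O(n^{1-1/(4k)}).$$
This contradiction proves the claim.

Write $m=z\sqrt n$. The logarithm of the number of children of $V$ is at most
$$32k^2f\log(em/f)=O\Big(\sqrt n\,\frac{\log z}z+n^{1/2-1/(4k)}\log n\Big),$$
where the implied constant depends only on $k$. By the claim, a path from the root has at most one node with $z\in(2^jK,2^{j+1}K]$ for each $0\le j\le\log_2n$. Summing over $j$, we find that the tree has at most $\exp\big(O(\sqrt n(\log K)/K)\big)$ leaves. Each leaf has size at most $K\sqrt n$, and each $k$-bounded set lies in a leaf.

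Finally, apply Theorem~\ref{thm:HCL} with $p=K^{-2}$ to $\HH[V]$ for every leaf $V$, and let $\C(n,K)$ consist of all resulting containers. This multiplies the count by another factor $\exp\big(O(\sqrt n(\log K)/K)\big)$.
\end{proof}

\subsection{Clusters in a container}
Let $C\in\C(n,K)$. Put $\eta=\alpha/(4K^{4k-1})$, and define the set of \emph{popular differences}
$$D=\{0\}\cup\{d\in\Z:\ |C\cap(C+d)|\ge\eta\sqrt n\}.$$
Note that $D=-D$. Two couples in $C$ with the same sum are \emph{related} if an element of one differs from an element of the other by a member of $D$. In that case the two remaining elements also differ by a member of $D$.

The \emph{clusters} of $s$ are the connected components of this relation on the couples in $C$ with sum $s$. The size of a cluster is its number of couples. Let $\nu(s)$ be the largest number of pairwise unrelated couples in $C$ with sum $s$. Then $s$ has at most $\nu(s)$ clusters.

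\begin{lem}\label{lem:clusters}
For every $K\ge K_0$ there is $M(K)$ such that, for large $n$ and every $C\in\C(n,K)$,
\begin{itemize}
\item[(a)] $|D|\le M(K)$;
\item[(b)] at most $\alpha n/2$ sums $s$ have $\nu(s)\ge k$, and $\sum_s\nu(s)\le3kn$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\lambda=\lceil24k^kK^4/\eta^2\rceil$. Lemma~\ref{lem:heavy} with $p=K^{-2}$ gives
$$G_\lambda(C)\le\frac{k^kK^4n}{\lambda^2}+O(\sqrt n)\le\frac{2k^kK^4n}{\lambda^2}.$$
Call $s$ \emph{rich} if $N_C(s)\ge\lambda$. For rich $s$ we have $r_C(s)\le3N_C(s)\le6\lambda\lfloor N_C(s)/\lambda\rfloor$. So at most $6\lambda G_\lambda(C)\le\eta^2n/2$ pairs in $C^2$ have a rich sum.

For each nonzero $d\in D$ there are at least $\eta^2n$ pairs $(x,y)\in C^2$ with $x+d\in C$ and $y-d\in C$. At least $\eta^2n/2$ of them have a sum that is not rich. Each of these gives a solution $(x,y,x+d,y-d)\in C^4$ of $x+y=x'+y'$, and different values of $d$ give different solutions. There are at most $2n(2\lambda)^2$ solutions whose sum is not rich. Hence $|D|\le1+16\lambda^2/\eta^2$.

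(b) For each $s$, choose $\lfloor\nu(s)/k\rfloor$ disjoint edges of $\HH[C]$, each formed by $k$ pairwise unrelated couples with sum $s$. Let $H'$ consist of all chosen edges, and fix two vertices $x\ne x'$. At most one edge of $H'$ has $\{x,x'\}$ as a couple. If $x$ and $x'$ lie in different couples of an edge with sum $s$, then $x-x'\notin D$ and $s-x,s-x'\in C$. This leaves fewer than $\eta\sqrt n$ choices for $s$, and at most one edge for each choice. Thus $\Delta_\ell(H')\le\eta\sqrt n+1$ for all $\ell\ge2$, and \eqref{eq:HCL} yields
$$\sum_s\lfloor\nu(s)/k\rfloor=e(H')\le K\sqrt n\cdot K^{4k-2}(\eta\sqrt n+1)\le\alpha n/2.$$
This gives the first assertion. It also gives $\sum_s\nu(s)\le k\alpha n/2+2(k-1)n\le3kn$.
\end{proof}

\subsection{Large clusters are rarely used}
In this subsection we work with a sequence of sets. In the next lemma it is essential that $\sigma$ does not depend on $M$.

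\begin{lem}\label{lem:local}
Let $n_i\to\infty$ and let $S_i\subseteq[n_i]$ be $k$-bounded. After passing to a subsequence, for every $\gamma>0$ there is a positive integer $\sigma$ with the following property. For every $M$, all large $i$ and every $\Lambda\subseteq\Z$ with $|\Lambda|\le M$, at most $\gamma\sqrt{n_i}$ elements $x\in S_i$ satisfy $|S_i\cap(x+\Lambda)|>\sigma$.
\end{lem}

\begin{proof}
For positive integers $\sigma$ and $M$, let
$$a_i(\sigma,M)=\frac1{\sqrt{n_i}}\max_{|\Lambda|\le M}\big|\{x\in S_i:\ |S_i\cap(x+\Lambda)|>\sigma\}\big|\le2\sqrt k.$$
Pass to a subsequence along which every $a_i(\sigma,M)$ converges, say to $a(\sigma,M)$. Put $a(\sigma)=\sup_Ma(\sigma,M)$ and $a=\inf_\sigma a(\sigma)$. It suffices to prove that $a=0$, so assume $a>0$.

Choose $M_\sigma$ with $a(\sigma,M_\sigma)\ge a(\sigma)-a2^{-\sigma-1}$. Let $\Lambda_{i,\sigma}$ attain the maximum in $a_i(\sigma,M_\sigma)$, and let $U_{i,\sigma}$ be the corresponding subset of $S_i$. For fixed $\sigma<\tau$, testing with $\Lambda_{i,\sigma}\cup\Lambda_{i,\tau}$ shows that $|U_{i,\sigma}\cup U_{i,\tau}|\le(a(\sigma)+o(1))\sqrt{n_i}$. Therefore $|U_{i,\tau}\setminus U_{i,\sigma}|\le(a2^{-\sigma-1}+o(1))\sqrt{n_i}$. For each fixed $\tau$ and large $i$, it follows that
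$$\Big|\bigcap_{\sigma\le\tau}U_{i,\sigma}\Big|\ge\Big(a-a\sum_{\sigma=1}^\tau2^{-\sigma-1}-o(1)\Big)\sqrt{n_i}\ge\frac a2\sqrt{n_i}.$$
Letting $\tau$ grow slowly with $i$, we obtain sets $U_i$ of size at least $a\sqrt{n_i}/2$ for large $i$, such that $U_i\subseteq U_{i,\sigma}$ for each fixed $\sigma$ and all large $i$.

\medskip\noindent\textbf{Claim.} \emph{For every $\beta>0$ there is $\beta'>0$ such that the following holds for large $i$. If $W\subseteq U_i$ has size at least $\beta\sqrt{n_i}$ and $F\subseteq\Z$ has size at most $3^k$, then $|W\cap(W+d)|\ge\beta'\sqrt{n_i}$ for some $d\notin F$.}\medskip

To prove this, let $\sigma=\lceil4\cdot3^k\sqrt k/\beta\rceil$, $M=M_\sigma$ and $\Lambda=\Lambda_{i,\sigma}$. Call $x\in W$ and $y\in S_i$ \emph{partners} if $y-x\in\Lambda$. There are more than $\sigma\beta\sqrt{n_i}$ such pairs. The elements $y$ with at most $3^k$ partners account for at most $3^k|S_i|\le\sigma\beta\sqrt{n_i}/2$ of them. Every $y$ has at most $M$ partners, so at least $\sigma\beta\sqrt{n_i}/(2M)$ elements $y$ have more than $3^k$ partners.

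For each such $y$, pick partners $x,x'\in W$ with $x-x'\notin F$. Then $x-x'\in\Lambda-\Lambda$. Each $x$ is picked for at most $M$ values of $y$, and $|\Lambda-\Lambda|\le M^2$. The pigeonhole principle proves the claim with $\beta'=\sigma\beta/(2M^4)$.

Now set $W_0=U_i$ and apply the claim $k$ times, putting $W_j=W_{j-1}\cap(W_{j-1}+d_j)$. At step $j$, take for $F$ the set of all combinations of $d_1,\dots,d_{j-1}$ with coefficients in $\{-1,0,1\}$. For large $i$ the set $W_k$ contains an element $x$. The $2^k$ numbers $x-\sum_{j\in J}d_j$, where $J\subseteq[k]$, are distinct and belong to $S_i$. Pairing each $J$ with its complement gives $r_{S_i}(2x-\sum_jd_j)\ge2^k\ge2k$, a contradiction.
\end{proof}

\begin{lem}\label{lem:large}
Let $S_i\subseteq[n_i]$ be a sequence satisfying the conclusion of Lemma~\ref{lem:local}. For every $\gamma>0$ there is an integer $T(\gamma)$ with the following property. For every $K\ge K_0$, all large $i$ and every $C\in\C(n_i,K)$ containing $S_i$, at most $4\gamma^2n_i$ couples in $S_i$ lie in clusters of size at least $T(\gamma)$.
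\end{lem}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:local} and set $T=T(\gamma)=\lceil13k\sigma^2/\gamma^2\rceil$. Write $n=n_i$ and $S=S_i$. Let $\Gamma$ be the graph on $C$ that joins distinct elements whose difference is in $D$. When two distinct couples are related, each element of one is adjacent in $\Gamma$ to an element of the other. So both elements of a couple in a cluster of size at least $T$ lie in components of $\Gamma$ with at least $T$ vertices. It is therefore enough to show that at most $2\gamma\sqrt n$ elements of $S$ lie in such components.

Suppose there are more. Let $\Lambda=D+\dots+D$, with $2T$ summands. This set is symmetric and contains $0$, and $|\Lambda|\le M(K)^{2T}$ by Lemma~\ref{lem:clusters}(a). By Lemma~\ref{lem:local}, at least $\gamma\sqrt n$ of our elements $x$ satisfy $|S\cap(x+\Lambda)|\le\sigma$. Choose greedily among them a set $S'$ of size at least $\gamma\sqrt n/\sigma$, no two distinct elements of which differ by a member of $\Lambda$.

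For $x\in S'$, let $F_x$ be a connected set of $T$ vertices of $\Gamma$ containing $x$. If $u\in F_x$, $u'\in F_{x'}$ and $u-u'\in D$, then $x-x'\in\Lambda$, and so $x=x'$. In particular, the sets $F_x$ are disjoint.

For each unordered pair of distinct $x,y\in S'$ and each $s\in F_x+F_y$, select one couple with sum $s$ having one element in $F_x$ and the other in $F_y$. By the previous paragraph, two selected couples with the same sum that come from different pairs are unrelated. Since $|F_x+F_y|\ge T$, we get
$$\sum_s\nu(s)\ge T\binom{|S'|}2\ge\frac{T\gamma^2n}{4\sigma^2}>3kn.$$
This contradicts Lemma~\ref{lem:clusters}(b).
\end{proof}

\subsection{Small clusters are often destroyed}
The probability bound below does not involve the size of a container. This is what allows us to choose $K$ last.

\begin{lem}\label{lem:kill}
Let $\beta>0$, let $L$ be a positive integer, and put $\theta=\beta(1-\rho)^{2L}$. Let $E\subseteq[2n]$ with $|E|\ge\beta n$. For each $s\in E$, let $\Q_s$ be a set of at most $L$ couples in $[n]$ with sum $s$. Then, with probability at least
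$$1-\exp\Big(-\frac{\theta^{5/2}\sqrt n}{64L^2}\Big),$$
there are at least $\theta n/4$ sums $s\in E$ such that no couple of $\Q_s$ is contained in $R$.
\end{lem}

\begin{proof}
Let $b_x$ be the number of $s\in E$ such that $x$ belongs to a couple of $\Q_s$. Then $\sum_xb_x\le4Ln$. Call $x$ \emph{heavy} if $b_x>8L\sqrt{n/\theta}$, and \emph{light} otherwise. There are at most $\sqrt{\theta n}/2$ heavy elements, so at most $\theta n/4$ integers are sums of two heavy elements.

Let $Y$ count the $s\in E$ for which $R$ contains no light element of any couple of $\Q_s$. Each $s\in E$ is counted with probability at least $(1-\rho)^{2L}$, so $\mathbb{E}Y\ge\theta n$. The variable $Y$ depends only on the light elements, and the status of $x$ changes it by at most $b_x$. Moreover,
$$\sum_{x\text{ light}}b_x^2\le8L\sqrt{n/\theta}\cdot4Ln.$$
By Theorem~\ref{thm:McD}, we have $Y\ge\theta n/2$ with the stated probability. If $s$ is counted by $Y$ and some couple of $\Q_s$ lies in $R$, then both elements of that couple are heavy. This happens for at most $\theta n/4$ sums.
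\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
\begin{proof}
We first define the event on which the conclusion will hold. Let $\mathbf t=(t_0,\dots,t_k)$ be a strictly increasing sequence of positive integers. For $0\le j<k$, define
$$\beta_0=\alpha/2,\qquad\theta_j=\beta_j(1-\rho)^{2kt_j},\qquad\beta_{j+1}=\theta_j/8.$$
Note that $\theta_j$ depends only on $t_0,\dots,t_j$. Put $\kappa=\min_{j<k}\theta_j^{5/2}/(64k^2t_j^2)$, and fix $K=K(\mathbf t)\ge K_0$ with $c_0(\log K)/K\le\kappa/2$. For $C\in\C(n,K)$, let
\begin{align*}
E_0&=\{s\in I:\ \nu(s)<k\},\\
E_{j+1}&=\{s\in E_j:\ s\text{ has a cluster whose size lies in }(t_j,t_{j+1}]\}.
\end{align*}
These sets do not depend on $R$. Lemma~\ref{lem:clusters}(b) gives $|E_0|\ge\beta_0n$. On the other hand,
\begin{equation}\label{eq:empty}
E_k=\emptyset,
\end{equation}
because a member of $E_k$ would have $k$ clusters of distinct sizes although $\nu(s)<k$.

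Say that $R$ is \emph{$\mathbf t$-good} if the following holds for every $C\in\C(n,K)$ and every $j<k$ with $|E_j|\ge\beta_jn$:
\begin{quote}
for at least $\theta_jn/4$ sums $s\in E_j$, no couple in a cluster of $s$ of size at most $t_j$ is contained in $R$.
\end{quote}
For $s\in E_j$, the clusters of size at most $t_j$ contain at most $kt_j$ couples in total. By Lemma~\ref{lem:kill}, Lemma~\ref{lem:containers}(b) and the union bound, $R$ fails to be $\mathbf t$-good with probability at most $k\exp(-\kappa\sqrt n/2)$. This holds for all large $n$, uniformly in $I$.

Enumerate the countably many sequences $\mathbf t$. There is a function $\omega(n)\to\infty$, independent of $I$, such that with probability at least $1-\exp(-n^{1/3})$ the set $R$ is $\mathbf t$-good for each of the first $\omega(n)$ sequences. Call such a set $R$ \emph{good}. We show that, for some $\delta>0$ and all large $n$, every good $R$ satisfies the conclusion of the theorem.

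If this is false, then there are $n_i\to\infty$, target sets $I_i$, good sets $R_i\subseteq[n_i]$ and $k$-bounded sets $S_i\subseteq R_i$ with
\begin{equation}\label{eq:cover}
|I_i\setminus(S_i+S_i)|=o(n_i).
\end{equation}
Pass to the subsequence given by Lemma~\ref{lem:local}, and let $T(\cdot)$ be as in Lemma~\ref{lem:large}. Define $\mathbf t$ recursively by
$$t_0=1,\qquad t_{j+1}=\max\big\{t_j+1,\ T(\sqrt{\theta_j}/8)\big\}.$$
This is possible because $T(\cdot)$ does not depend on $K$. Now let $K=K(\mathbf t)$. For large $i$ the set $R_i$ is $\mathbf t$-good. Choose $C\in\C(n_i,K)$ containing $S_i$.

We prove by induction that $|E_j|\ge\beta_jn_i$ for $0\le j\le k$ and large $i$. The case $j=0$ was noted above. Assume the bound for some $j<k$, and consider the $\theta_jn_i/4$ or more sums supplied by $\mathbf t$-goodness. By \eqref{eq:cover} and the bound $|S_i|\le2\sqrt{kn_i}$, all but $o(n_i)$ of them are sums of couples in $S_i$. Such a couple lies in both $C$ and $R_i$, so its cluster has size greater than $t_j$. By Lemma~\ref{lem:large} with $\gamma=\sqrt{\theta_j}/8$, at most $\theta_jn_i/16$ of these couples lie in clusters of size greater than $t_{j+1}$. The remaining sums belong to $E_{j+1}$. Hence
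$$|E_{j+1}|\ge\Big(\frac{\theta_j}4-\frac{\theta_j}{16}-o(1)\Big)n_i\ge\beta_{j+1}n_i.$$
Thus $|E_k|\ge\beta_kn_i>0$, contrary to \eqref{eq:empty}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
(a) Apply Theorem~\ref{thm:finite} with $\alpha=1/2$ and $I=(n/2,n]\cap\N$. By the Borel--Cantelli lemma, with probability one its conclusion holds for $R\cap[n]$, for every $k\ge2$ and all $n$ large in terms of $k$. If $A\subseteq R$ has bounded $r_A$, then $A$ is $k$-bounded for some $k\ge 2$. Every element of $(A+A)\cap[n]$ is a sum of two elements of $A\cap[n]$, so (a) follows.

(b) For $j\ge2$, let $\delta_j$ be given by Theorem~\ref{thm:finite} with $k=j$, $\rho=1-1/j$ and $\alpha=1/2$. Set $n_1=1$. Using that theorem, the Chernoff bound and a union bound, choose successively $n_j$ and $R_j\subseteq[n_j]$ such that
\begin{itemize}
\item[(i)] $\sqrt{n_j}\ge jn_{j-1}$ and $\delta_jn_j>4jn_j^{3/4}$;
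\item[(ii)] $|[x]\setminus R_j|\le2x/j$ for every integer $x$ with $\sqrt{n_j}\le x\le n_j$;
\item[(iii)] the sumset of every $j$-bounded subset of $R_j$ misses at least $\delta_jn_j$ integers of $(n_j/2,n_j]$.
\end{itemize}
Let $Z$ be the union over $j\ge2$ of the sets $\{x\in\N:\ \sqrt{n_j}<x\le n_j\}\setminus R_j$. For $\sqrt{n_j}<x\le\sqrt{n_{j+1}}$, conditions (i) and (ii) give $|Z\cap[x]|\le n_{j-1}+2x/j\le3x/j$. So $Z$ has density zero.

Let $A$ be $k$-bounded and disjoint from $Z$, and let $j\ge\max\{k,2\}$. The set $A\cap(\sqrt{n_j},n_j]$ is a $j$-bounded subset of $R_j$. The number of elements of $(A+A)\cap[n_j]$ that use a summand at most $\sqrt{n_j}$ is at most $2\sqrt j\,n_j^{1/4}\cdot2\sqrt{jn_j}=4jn_j^{3/4}$. By (i) and (iii), the set $A+A$ misses an integer of $(n_j/2,n_j]$. This holds for every large $j$, so $A$ is not an asymptotic basis.
\end{proof}

\section{Concluding Remarks}
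Can the hypotheses be relaxed? By Ruzsa's construction, Theorem~\ref{thm:finite} is false for $\rho=1$. A proof of Conjecture~\ref{conj:ET} itself must therefore use the interaction of many scales, which our argument never does.

Nor can boundedness of $r_A$ be replaced by its consequence $|A\cap[x]|=O(\sqrt x)$. Bases of this size are called \emph{thin}, and they do survive random deletion.

\begin{prop}
Let $\rho\ge0.99$. With probability one, a $\rho$-random subset $R$ of $\N$ contains a thin asymptotic basis.
\end{prop}

\begin{proof}
Let $t$ be a large power of $2$ and let $L=\lceil\log t\rceil$. Then $(1-\rho)^L\le t^{-4}$ and $\rho^{2L}\ge t^{-0.03}$. For each integer $j\in[t/2,4t)$, choose $c_j\in R\cap[jt,jt+L)$. For each integer $0\le i\le t/L$, choose an integer $m_i\in[t/4,t/2)$ such that $R$ contains all integers of the interval
$$J_i=(m_it+iL-L,\ m_it+iL+L).$$
For fixed $i$, the $t/4$ candidate intervals are disjoint. So all the choices can be made except with probability at most $4t^{-3}+(t+1)\exp(-t^{0.97}/4)$, which is summable over $t$.

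Write $s\in[t^2,4t^2)$ as $qt+u$ with $0\le u<t$, and put $i=\lfloor u/L\rfloor$ and $j=q-m_i$. Then $s-c_j\in J_i$. Thus $O(t)$ elements of $R$, all larger than $t^2/5$, represent every such $s$. The union of these sets over all large $t$ is a thin asymptotic basis.
\end{proof}

Because of Lemma~\ref{lem:local}, our proof gives no rate of growth for $r_A$ in Theorem~\ref{thm:main}. In the other direction, the argument of Erd\H{o}s~\cite{Erdos} shows that a $\rho$-random set almost surely contains a basis with $r_A(s)=O(\log s)$.

\begin{prob}
For fixed $\rho<1$, how slowly can $\max_{s\le n}r_A(s)$ grow for an asymptotic basis $A$ contained in a $\rho$-random subset of $\N$? Does Theorem~\ref{thm:main} extend to bases of every order $h\ge3$?
\end{prob}

\section*{AI Declaration}
The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}
\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.
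\bibitem{BCC} P.~Borwein, S.~Choi, and F.~Chu. An old conjecture of Erd\H{o}s--Tur\'an on additive bases. \emph{Math. Comp.}, 75:475--484, 2006.
\bibitem{CS} M.~Campos and W.~Samotij. Towards an optimal hypergraph container lemma. arXiv:2408.06617, 2024.
\bibitem{Erdos} P.~Erd\H{o}s. Problems and results in additive number theory. In \emph{Colloque sur la Th\'eorie des Nombres, Bruxelles, 1955}, pages 127--137, 1956.
\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \emph{J. London Math. Soc.}, 16:212--215, 1941.
\bibitem{KLRS} Y.~Kohayakawa, S.~J. Lee, V.~R\"odl, and W.~Samotij. The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers. \emph{Random Structures Algorithms}, 46:1--25, 2015.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.
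\bibitem{NS} J.~Ne\v{s}et\v{r}il and O.~Serra. The Erd\H{o}s--Tur\'an property for a class of bases. \emph{Acta Arith.}, 115:245--254, 2004.
\bibitem{Nie} J.~Nie. Block designs with large transversal--block intersections. arXiv preprint, 2026.
\bibitem{Ruzsa} I.~Z. Ruzsa. A just basis. \emph{Monatsh. Math.}, 109:145--151, 1990.
\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.
\bibitem{Sz} E.~Szemer\'edi. On sets of integers containing no four elements in arithmetic progression. \emph{Acta Math. Acad. Sci. Hungar.}, 20:89--104, 1969.
\bibitem{Yang} T.~Yang. Hypergraph containers with deferred constraints. arXiv:2611.39808, 2026.
\end{thebibliography}

\end{document}
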